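# A correspondence between proof nets and free boundaries, and the number of proofs in multiplicative linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *proof structure* is a formula tree built from the connectives ⊗ and ⅋, together with a pairing of its leaves. It is a *proof net* if it comes from a proof in multiplicative linear logic. Normal linear lambda terms form a small subfamily of the proof nets. We first show that the generating function of all proof nets is the unique formal solution of a free boundary problem for the heat equation. Planar proof nets solve the same problem for the Laplace equation. We then unfold the heat problem into an average of products of random operators. This gives the main result: the number of proof nets with $n$ axiom links is asymptotic to $C\,n!\,(64/\ln 3)^n e^{-cn^{1/3}}n^{-7/6}$, where $C>0$ and $c\approx3.12$ is explicit. In particular, a random proof structure is a proof with probability $(\ln 9)^{-n+o(n)}$.

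## 1. Introduction: how rare is a proof?

Formulas of multiplicative linear logic (MLL) are built from literals by two binary connectives, *tensor* ⊗ and *par* ⅋. We work throughout without units and without cuts. A proof pairs each literal of its conclusion with a dual literal, and this pairing determines the proof up to the order of its rules [9]. We may therefore draw a proof as a formula in which each letter occurs twice. For example,

> a ⅋ a,  (a ⊗ b) ⅋ (b ⅋ a),  (a ⊗ b) ⅋ (a ⅋ b)

come from proofs, whereas

> a ⊗ a,  (a ⊗ b) ⅋ (a ⊗ b),  (a ⅋ a) ⅋ (b ⅋ b)

do not. All six are *proof structures*, and the first three are *proof nets*. The first two can be proved without the exchange rule, and are called *planar*. The *size* of a structure is its number of pairs.

Let $t_n$ be the number of proof nets of size $n$. Equivalently, $t_n$ counts the theorems of MLL in which each of $n$ variables occurs once with each sign, up to renaming of literals. The sequence begins

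$$1,\ 17,\ 882,\ 82725,\ \dots$$

Zeilberger and Giorgetti [13] counted normal planar lambda terms, which are the planar proofs that use only implication, and found Tutte's numbers of rooted planar maps. It is natural to ask for the count in the whole multiplicative logic. The difficulty is that a lambda term has a unique outermost constructor, while a proof net usually has many possible last rules. The inductive definition of proof nets therefore does not translate directly into a recurrence.

We solve the exact counting problem for both general and planar nets, and the asymptotic problem for general nets. Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. The main result, Theorem 4.6, states that for some $C>0$,

$$t_n\sim C\,n!\left(\frac{64}{\ln3}\right)^{n}e^{-cn^{1/3}}\,n^{-7/6},\qquad c=\frac{2\omega}{(\ln 3)^{1/3}}\int_0^1\frac{(1+t)^{2/3}}{1+2t}\,dt. \tag{1.1}$$

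The argument has three stages.

- In Section 2, inclusion–exclusion over the possible last rules turns pars into a heat flow (or, in the planar case, a harmonic extension) and tensors into a tangency condition. This gives the exact enumeration.
- In Section 3, we expand the solution as a sum over weighted paths and compare these paths with a process that has independent steps.
- In Section 4, we show that the vector carried along a random path follows a slowly changing Airy function, and we deduce (1.1).

## 2. Proof nets, cores, and a free boundary

**Definition 2.1.** A *proof structure* is a finite set of plane binary trees, called its *conclusions*, with internal nodes labelled ⊗ or ⅋, together with a perfect matching of all the leaves by *axiom links*. Its *size* is the number of links. *Proof nets* are generated by three rules.

- *Axiom:* two linked leaves form a net with two conclusions.
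- *Par:* in a net, join two conclusions $A,B$ into $A$ ⅋ $B$.
- *Tensor:* given disjoint nets with conclusions $(\Gamma,A)$ and $(B,\Theta)$, form a net with conclusions $(\Gamma,A\otimes B,\Theta)$.

*Planar nets* are defined in the same way, except that the conclusions are cyclically ordered and, in the par rule, $B$ must immediately follow $A$. They are the proofs of cyclic linear logic [12].

Every net is a connected graph. Call a conclusion *splitting* if its root is a tensor whose deletion disconnects the net. Unless stated otherwise, the results of this section apply to both general and planar nets.

**Lemma 2.2.** *If a conclusion of a net is a par or is splitting, then some derivation of the net creates that conclusion last.*

*Proof.* We use induction on a derivation. If the last rule does not create the given conclusion, then that conclusion belongs to a premise, where it is still a par or still splitting. By induction it can be created last in that premise.

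The final two rules now act on different conclusions. They can be exchanged unless they are a tensor followed by a par that joins the two sides of the tensor. This is excluded because the tensor is splitting in the whole net. The exchange preserves cyclic orders. ∎

We weight each isomorphism class of nets by $z^{\text{size}}/|\mathrm{Aut}|$. This amounts to using exponential generating functions for nets with labelled leaves. A net with one conclusion has no nontrivial automorphism.

Let $N(u,v)\in\mathbb Q[u,v][[z]]$ count nets, with $u$ marking par conclusions and $v$ marking all other conclusions. For functions of $(u,v)$, **a prime denotes $\partial_u+\partial_v$**. Put

$$P(y)=N(y,y),\qquad V(y,x)=N(y-x,y).$$

**Proposition 2.3.** *For general nets, $\partial_uN=N''$, and hence*

$$V=\exp(-x\,\partial_y^2)\,P. \tag{2.1}$$

*For planar nets,*

$$V(\zeta+\bar\zeta,\ \zeta\bar\zeta)=P(\zeta)+P(\bar\zeta). \tag{2.2}$$

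*Proof.* By Lemma 2.2, a general net with a marked par conclusion is equivalent to a net with a marked ordered pair of conclusions. Thus $\partial_uN=N''$. This says that $V_x=-V_{yy}$, and $V(y,0)=P(y)$ gives (2.1).

The series $V$ counts nets with a marked set of par conclusions, where marked conclusions have weight $-x$ and the others have weight $y$. In the planar case, deleting the marked pars leaves a net with a set of disjoint consecutive pairs of conclusions. On a cycle of length $k$, these sets have total weight

$$\operatorname{tr}\begin{pmatrix}y&-x\\1&0\end{pmatrix}^{k}=\zeta^k+\bar\zeta^k.\qquad∎$$

A *core* is a net with no splitting conclusion. Let $K(u,v)$ count cores. The last rule of any derivation other than an axiom creates a par or a splitting conclusion, so

$$K(0,v)=zv^2/2. \tag{2.3}$$

**Proposition 2.4.** *Let $\rho(u,v)=O(z)$ be the series defined by $\rho=N'(u-2v\rho,\,v-2v\rho)$. Then*

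$$K=N(u-2v\rho,\,v-2v\rho)+v\rho^2. \tag{2.4}$$

*Proof.* By inclusion–exclusion, $K$ counts nets with a marked set of splitting conclusions, each mark contributing a factor $-1$. By Lemma 2.2, such an object is the same as a tree whose vertices are nets and whose edges are the marked tensors.

Count these trees with a distinguished unmarked conclusion, to which we give weight 1. Consider the vertex containing that conclusion. Each of its other conclusions is either left alone or is the left or right premise of a marked tensor leading to another such tree. The count therefore satisfies the equation for $\rho$.

Trees with a distinguished vertex are then counted by $N(u-2v\rho,v-2v\rho)$, and trees with a distinguished edge by $-v\rho^2$. A tree has one more vertex than it has edges, so subtraction gives (2.4). ∎

**Theorem 2.5.** *Relate $V$ to $P$ by (2.1) for general nets and by (2.2) for planar nets. In each case, $P$ is the unique element of $z\mathbb Q[y][[z]]$ for which some $\rho\in z\mathbb Q[x][[z]]$ satisfies*

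$$V(x-2x\rho,\,x)=\tfrac12zx^2-x\rho^2,\qquad V_y(x-2x\rho,\,x)=\rho. \tag{2.5}$$

*These equations give the number of nets of size $n$ in polynomially many arithmetic operations.*

*Proof.* Set $u=0$ and $v=x$ in Proposition 2.4 and use (2.3). This gives (2.5).

Write $P_n,V_n,\rho_n$ for the coefficients of $z^n$. The first equation determines $V_n(x,x)$ from coefficients of smaller index. The linear map $P_n\mapsto V_n(x,x)$ preserves degrees, so it is invertible. The second equation then determines $\rho_n$. All polynomials involved have degree at most $n+1$. ∎

In geometric terms, $V$ is tangent along the unknown curve $y=x-2x\rho(x)$ to the *obstacle*

$$\frac{zx^2}{2}-\frac{(y-x)^2}{4x}.$$

Thus (2.5) is the smooth-fit condition familiar from optimal stopping [10], here as an identity of formal series. The obstacle is the same for both logics. With exchange, $V$ solves the backward heat equation. Without exchange, $V$ is harmonic in $\zeta$. The first values for structures with one conclusion are as follows.

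| size $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| proof structures | 2 | 120 | 20160 | 5765760 |
| proof nets | 1 | 17 | 882 | 82725 |
| planar proof nets | 1 | 11 | 266 | 8993 |

From now on we consider general nets. Passing to cores straightens the free boundary into the line $u=0$.

**Proposition 2.6.** *We have*

$$\partial_uK\cdot(1-4K'-2vK'')=K''. \tag{2.6}$$

*Moreover, $t(z)=\sum t_nz^n$ satisfies $t-t^2=\partial_uK(0,0)$.*

*Proof.* Evaluate all derivatives of $N$ at $(u-2v\rho,v-2v\rho)$. The right side of (2.4) is stationary in $\rho$, so

$$\partial_uK=\partial_uN=N'',\qquad K'=(1-2\rho)N'+\rho^2=\rho-\rho^2.$$

Differentiating the equation for $\rho$ gives $\rho'=N''(1-2\rho-2v\rho')$. Multiply this by $1-2\rho$, and use $K''=(1-2\rho)\rho'$ and $(1-2\rho)^2=1-4K'$. The result is (2.6). Finally, $\rho(0,0)=N'(0,0)=t$, and $\partial_vK(0,0)=0$ by (2.3). ∎

### 2.1. Related work

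Proof nets are due to Girard [9]. Danos and Regnier [6] characterized them as the structures in which every way of deleting one premise edge from each par leaves a tree. We know of no earlier functional equation or asymptotic formula for their number. We recall seeing initial values of $t_n$ tabulated, although we cannot give a reference, and we claim no novelty for those values.

Earlier enumerations concern the implicational fragment. Besides [13], Bodini, Gardy and Jacquot [5] counted all linear lambda terms. The closest result to ours is that of Bodini [4], who proved that the number of closed normal linear terms with $n$ variables is asymptotic to $(n-1)!\,(\ln2-\frac12)^{-n}/(8\pi)$. The grading, the expansion in poles and the integral $\xi$ in Section 3 all have counterparts in that work. The new difficulty here is the second variable $u$, which produces a walk confined to a half-line and hence the stretched exponential in (1.1).

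Our inclusion–exclusion is in the spirit of Robinson's enumeration of acyclic digraphs [11], and Proposition 2.4 uses the classical dissymmetry argument for trees. The use of Airy test vectors for recurrences comes from Elvey Price, Fang and Wallner [7]. An Airy semigroup argument for tree-child networks appears in [8]. Our recurrence is nonlinear and has three indices, and we treat it by a martingale argument.

## 3. A path expansion for cores

From here on, $C$ and $c_0$ denote positive constants that may change from line to line.

### 3.1. From cores to operators

A net of size $n$ with $k$ conclusions has $n+1-k$ pars. Let $K_p(u,v)$ count cores with $p$ pars, with $z$ set to 1. This is a well-defined power series. By (2.3), $K_0=v^2/2$ and $K_p(0,v)=0$ for $p\ge1$. Put

$$H_p=\partial_uK_{p+1},\qquad D=1-6v.$$

Then $H_{n-1}(0,0)=[z^n]\,\partial_uK(0,0)$. Equation (2.6) gives $H_0=1/D$ and, for $p\geq1$,

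$$DH_p=K_p''+\sum_{a+b=p-1}H_a\,(4K'_{b+1}+2vK''_{b+1}).$$

Substitute $2v=(1-D)/3$ and collect the terms containing $K''_p$:

$$H_p=\Big(\frac1{3D^2}+\frac2{3D}\Big)K_p''+\frac4D\sum_{a+b=p-1}H_aK'_{b+1}+\frac13\Big(\frac1D-1\Big)\sum_{\substack{a+b=p-1\\a\ge1}}H_aK''_{b+1}. \tag{3.1}$$

We work in $\ell^2(\{0,1,\dots\})$, with norm $\|\cdot\|$. Let $\mathbf e$ be the unit vector at 0. Let $S$ be the shift $(Sf)(j)=f(j-1)$, where $f(-1)=0$, and put

$$L=\tfrac14(2+S+S^*).$$

The operator $L$ is self-adjoint and $0\le L\le1$. For a finitely supported $f$ and an integer $m\ge1$, define

$$[f]_m=\sum_jf(j)\frac{u^j}{j!}\,\partial_v^jD^{-m}=D^{-m}\sum_jf(j)\frac{(m)_j}{j!}\Big(\frac{6u}D\Big)^j,$$

where $(m)_j$ is the rising factorial.

**Lemma 3.1.**

1. *If $\partial_uF=[f]_m$ and $F(0,v)=0$, then $F'=[(1+S)f]_m$ and $F''=24m[Lf]_{m+1}$.*
2. *We have $[g]_r[f]_m=[Mf]_{m+r}$, where*
$$(Mf)(j)=\sum_{i=0}^j\binom ji\frac{(r)_i(m)_{j-i}}{(m+r)_j}\,g(i)f(j-i).$$
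*For each $j$, the coefficients of $g(i)f(j-i)$ sum to 1. In particular, $\|M\|\le\|g\|_1$.*
3. *We have $D^{-r}[f]_m=[\Delta_{m,r}f]_{m+r}$, where $\Delta_{m,r}$ is diagonal with entries $\prod_{i=0}^{r-1}\frac{m+i}{m+i+j}$.*

*Proof.* The definition gives $\partial_vF=[Sf]_m$, $\partial_v[f]_m=6m[f]_{m+1}$ and $\partial_u[f]_m=6m[S^*f]_{m+1}$. Since $(1+S^*)(1+S)=4L$, part 1 follows. Part 2 follows from multiplication of series and the Chu–Vandermonde identity. Part 3 is the case $g=\mathbf e$. ∎

Induction using (3.1) now shows that

$$H_p=\sum_{m=2p+1}^{3p+1}[h_p(m)]_m$$

for vectors $h_p(m)$ supported in $\{0,\dots,p\}$. The first term of (3.1) sends $[f]_m$ to

$$8m\,[\Delta_{m+1,2}Lf]_{m+3}+16m\,[\Delta_{m+1,1}Lf]_{m+2}. \tag{3.2}$$

### 3.2. Unfolding the recurrence

A *path* is a sequence $m_0=1,m_1,m_2,\dots$ whose steps are *long* ($m\to m+3$, of weight $8m$) or *short* ($m\to m+2$, of weight $16m$). The weight of a path is the product of the weights of its steps. Let $w_p(m)$ be the total weight of the paths of length $p$ ending at $m$. The *long path* is the path with only long steps. Along any path, put

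$$s_p=m_p-m_{p-1}-1\in\{1,2\},\qquad T_p=\Delta_{m_{p-1}+1,\,s_p}\,L.$$

**Proposition 3.2.** *There are operators $U_{p,k}$, depending only on $p,k,m_{p-1-k},m_p$, such that the vectors defined along each path by*

$$\Psi_0=\mathbf e,\qquad \Psi_p=T_p\Psi_{p-1}+\sum_{0\le k\le(p-1)/2}U_{p,k}\Psi_{p-1-k} \tag{3.3}$$

*have the following property: $h_p(m)$ is the weighted sum of $\Psi_p$ over the paths of length $p$ ending at $m$. Moreover,*

$$\|U_{p,0}\|,\ \|U_{p,1}\|\le C/p,\qquad\|U_{p,k}\|\le Cp^{-2}(4/5)^k\quad(k\ge2). \tag{3.4}$$

*On the long path, all $U_{p,k}$ have nonnegative entries, and $\Psi_p(j)>0$ for $0\le j\le p$.*

*Proof.* Consider a summand of (3.1) indexed by $(a,b)$. Put $k=\min(a,b)$ and $l=\max(a,b)$, treating $b$ as the larger index in a tie. Expand both factors, and regard each resulting contribution to $h_p(m)$ as an operator, built from some $h_k(m'')$, applied to some $h_l(m')$. Here $m-m'$ is $m''+1$ or $m''+2$.

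For given $p,k,m',m$ there are at most six such operators. Let $B$ be their sum. Let $w(m'\to m)$ be the total weight of the sequences of $k+1$ steps from $m'$ to $m$.

Take a path of length $k$ from 1 to $m''$. Repeat its steps starting from $m'\geq2l+1$, and append the one step needed to reach $m$. Comparing weights gives

$$w_k(m'')\le\frac{\theta}{8(2p-1)}\,w(m'\to m),\qquad\theta=\prod_{i=0}^{k-1}\frac{3i+1}{2l+2i+1}.$$

In particular, $w(m'\to m)>0$ whenever $B\ne0$. Define $U_{p,k}=B/w(m'\to m)$. The asserted expansion of $h_p(m)$ follows by induction from (3.1) and (3.2).

Since $k\le l$, every factor of $\theta$ is at most $3/4$. Since also $2l+1\ge p$, we have $\theta\le Cp^{-\min(k,2)}(3/4)^k$. Put $\beta_k=\max_m\|h_k(m)\|/w_k(m)$.

By Lemma 3.1, each operator contributing to $B$ has norm at most $Cp(k+1)\beta_kw_k(m'')$. When $k=0$ the factor $p$ can be omitted, because $a=0$ is excluded from the last sum in (3.1). Hence

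$$\|U_{p,0}\|\le C/p,\qquad\|U_{p,k}\|\le Cp^{-\min(k,2)}(k+1)(3/4)^k\beta_k\quad(k\ge1). \tag{3.5}$$

As $\|T_p\|\le1$, it follows that

$$\beta_p\le\Big(1+\frac Cp\Big)\beta_{p-1}+\frac Cp\sum_{1\le k\le(p-1)/2}(k+1)(3/4)^k\beta_k\beta_{p-1-k}.$$

Comparison with the Catalan recurrence shows that $\sigma=\limsup\beta_p^{1/p}$ is finite. Suppose that $\sigma>1$, and choose $\sigma_1$ with $\max(1,3\sigma/4)<\sigma_1<\sigma$. Then $\sum_k(k+1)(3/4)^k\beta_k\sigma_1^{-k}$ converges, so

$$\beta_p\sigma_1^{-p}\le\big(\sigma_1^{-1}+O(1/p)\big)\max_{i<p}\beta_i\sigma_1^{-i}.$$

Thus $\beta_p\sigma_1^{-p}$ is bounded, a contradiction. Therefore $\sigma\le1$, and (3.5) implies (3.4).

On the long path, $m-m'=3k+3$. Only the part with coefficient $1/(3D)$ in the last sum of (3.1) can contribute to $B$, and it does so with $m''=3k+1$. Nonnegativity follows by induction. The inequality $\Psi_p\ge T_p\Psi_{p-1}$ then gives strict positivity on $\{0,\dots,p\}$. ∎

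### 3.3. From weighted paths to independent steps

Let $W_n=\sum_mw_n(m)$, and let $\mathbf P_n^*$ be the law on paths of length $n$ that is proportional to weight. Proposition 3.2 gives

$$H_n(0,0)=W_n\,\mathbf E_n^*[\Psi_n(0)]. \tag{3.6}$$

Define

$$\xi(d)=\int_0^d\frac{t^2\,dt}{8(1+2t)},\qquad\xi_1=\xi(1)=\frac{\ln3}{64}.$$

For $0\le\tau\le1$, define $\delta(\tau)$ by $\xi(\delta)=\tau\xi_1$, and put

$$q=\frac{2\delta}{1+2\delta},\qquad\mu=\frac{8\delta^3}{(1+2\delta)\ln3}.$$

Since $\xi^{1/3}$ is analytic with positive derivative on $[0,1]$, all three functions are analytic in $\tau^{1/3}$. Differentiation gives

$$\frac{d\log\delta}{d\tau}=\frac1\mu,\qquad\frac{d\mu}{d\tau}=3-q. \tag{3.7}$$

Let $\mathbf P_n$ be the law under which the steps are independent and step $p$ is short with probability $q_p=q(p/n)$. We write $\mathbf E$ for its expectation, and set $q_{n+1}=q_n$ and $\mu_p=n\mu(p/n)$. Uniformly for $1\le p\le n$,

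$$|q_{p+1}-q_p|\le C/p,\qquad\mathbf Em_p=\mu_p+O(1),\qquad\operatorname{Var}m_p\le Cp\,(p/n)^{1/3}. \tag{3.8}$$

These follow respectively from $dq/d\tau=O(\tau^{-2/3})$, from (3.7) and the monotonicity of $q$, and from $q=O(\tau^{1/3})$.

**Lemma 3.3.** *We have $W_n\sim C\,n!\,\xi_1^{-n}n^{-2/3}$. The densities $d\mathbf P_n^*/d\mathbf P_n$ are bounded uniformly in $n$.*

*Proof.* The derivation $(8Y^4+16Y^3)\,d/dY$ acts on powers of $Y$ by the step weights. Hence $Y(t)=\sum W_nt^n/n!$ solves $dY/dt=8Y^4+16Y^3$ with $Y(0)=1$.

We use a theorem of Bergeron, Flajolet and Salvy [3]. If $\Phi$ is a polynomial of degree $d\ge2$ with all coefficients positive, then the solution of $dZ/dt=\Phi(Z)$, $Z(0)=0$, satisfies
$$[t^n]Z\sim C\,\Big(\int_0^\infty\frac{dx}{\Phi(x)}\Big)^{-n}n^{-1+1/(d-1)}.$$
For $Z=Y-1$ we have $d=4$, and the integral is $\xi_1$.

For $1\le p<n$, define $\nu_p$ by $1/\nu_p=\log\delta((p+1)/n)-\log\delta(p/n)$. By (3.7), $\mu_p\le\nu_p\le\mu_{p+1}$. Let $\eta_i$ be the indicator that step $i$ is short. The density is proportional to $\prod_{p<n}m_p\prod_{i\le n}\delta(i/n)^{-\eta_i}$. Since $m_p=1+3p-\sum_{i\le p}\eta_i$ and $\delta(1)=1$, it is also proportional to

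$$F=\prod_{p=1}^{n-1}\frac{m_p}{\nu_p}\,e^{1-m_p/\nu_p}\le1.$$

The ratios $m_p/\nu_p$ lie between two positive constants. By (3.8),

$$\mathbf E[-\log F]\le C\sum_{p<n}p^{-2}\,\mathbf E(m_p-\nu_p)^2\le C.$$

Jensen's inequality gives $\mathbf EF\ge e^{-C}$, so the density $F/\mathbf EF$ is bounded. ∎

## 4. Counting proof nets via the Airy function

It remains to estimate $\Psi_n(0)$ when the steps are independent. In this section, error terms in vector identities are measured in $\ell^2$.

### 4.1. Airy vectors

For $\varepsilon>0$, put $\kappa=(4\varepsilon)^{1/3}$ and

$$\lambda(\varepsilon)=1-\tfrac14\omega\kappa^2+\varepsilon.$$

This number is always positive. Let $\varphi^\varepsilon$ be the positive unit vector proportional to $j\mapsto\mathrm{Ai}(\kappa(j+1)-\omega)$.

We recall some standard facts about Airy functions (see [1] for the identities and estimates). The function $\mathrm{Ai}$ and its derivatives decay faster than exponentially at $+\infty$, and $\int_{-\omega}^\infty\mathrm{Ai}^2=\mathrm{Ai}'(-\omega)^2$. The operator $-d^2/dx^2+x$ on $(0,\infty)$, with a Dirichlet condition, has discrete spectrum. Its least eigenvalue is $\omega$, which is simple and has eigenfunction $\mathrm{Ai}(x-\omega)$.

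Riemann sums therefore give, for $\varphi=\varphi^\varepsilon$, fixed $i$ and $\varepsilon\to0$,

$$\|j^i\varphi\|=O(\kappa^{-i}),\quad\|(S-1)\varphi\|+\|(S^*-1)\varphi\|=O(\kappa),\quad\|\varepsilon\,\partial_\varepsilon\varphi\|=O(1). \tag{4.1}$$

They also give

$$\varphi(j)\sim2\sqrt\varepsilon\,(j+1)\qquad\text{uniformly as }\kappa(j+1)\to0. \tag{4.2}$$

**Lemma 4.1.** *Let $\Delta$ be diagonal, with $\Delta(j)=1-\varepsilon j+O(\varepsilon^2j^2)$ and $0\le\Delta(j)\le(1+c_0\varepsilon j)^{-1}$ for all $j$. For small $\varepsilon$, and uniformly in such $\Delta$:*

1. *both $\Delta L\varphi$ and $L\Delta\varphi$ equal $\lambda(\varepsilon)\varphi+O(\varepsilon^{4/3})$;*
2. *there is $c_1>0$ such that $\|\Delta Lf\|^2\le\lambda(\varepsilon)^2(1-c_1\varepsilon^{2/3})\|f\|^2$ for all $f\perp\varphi$.*

*Proof.* The formula defining $\varphi$ vanishes at $j=-1$. Taylor's formula and $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$ therefore give

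$$L\varphi=(\lambda+\varepsilon j)\varphi+O(\kappa^4),\qquad L(j\varphi)=j\varphi+O(\kappa).$$

Together with (4.1), these prove part 1.

If part 2 fails, there is a sequence $\varepsilon\to0$ with unit vectors $f\perp\varphi$ such that

$$1-\|\Delta Lf\|^2\le(\omega/2+o(1))\kappa^2.$$

Put $g=Lf$. Since $(1-L)^2\le1-L^2$, we have $\|f-g\|=O(\kappa)$. Since $1-L^2\ge2L^2(1-L)$, we also have

$$1-\|g\|^2\ge\tfrac12\sum_{j\ge0}(g(j)-g(j-1))^2.$$

Let $G$ be the piecewise linear function with $G(0)=0$ and $G(\kappa(j+1))=\kappa^{-1/2}g(j)$. Then

$$\int_0^\infty\Big(\frac{dG}{dx}\Big)^2dx+\sum_j2\kappa^{-2}\big(1-\Delta(j)^2\big)g(j)^2\le\omega+o(1).$$

Fix $x_0>0$. The coefficient of $g(j)^2$ is $\kappa j+o(1)$ for $\kappa j\le x_0$. For $\kappa j\ge x_0$ and small $\varepsilon$, it is at least a fixed positive multiple of $x_0$.

Thus the functions $G$ are bounded in $H^1$ and their mass is tight. A subsequence converges weakly in $H^1$, locally uniformly, and in $L^2$. The limit has norm 1, vanishes at 0, and is orthogonal to $\mathrm{Ai}(x-\omega)$. It also satisfies $\int((dG/dx)^2+xG^2)\le\omega$. This contradicts the simplicity of the least eigenvalue. ∎

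For $p\ge2$, let $\gamma_p$ be $1$, $3/4$ or $1/8$ according as $m_p-m_{p-2}$ is $6$, $5$ or $4$. Put $\gamma_1=1$.

**Lemma 4.2.** *If $\varepsilon\asymp1/p$, then on every path*

$$U_{p,0}\varphi^\varepsilon=\frac{1}{2m_p}\varphi^\varepsilon+O(p^{-4/3}),\qquad U_{p,1}\varphi^\varepsilon=\frac{\gamma_p-\frac12}{m_p}\varphi^\varepsilon+O(p^{-4/3}).$$

*Proof.* By (4.1), $S$ and $L$ fix $\varphi$ up to $O(p^{-1/3})$. In Lemma 3.1(2), the coefficient with $i=0$ is at least $1-rj/m$. So for fixed $g,r$ and $m\asymp p$, we have $M\varphi=g(0)\varphi+O(p^{-1/3})$. We may therefore replace all the bounded operators that make up $B$ by scalars.

For $k=0$, the first sum in (3.1) contributes $8+4$ to a short step. The second sum contributes $4$ to a long step and $-4$ to a short step. The totals are $4$ and $8$, and the step weights are $8m'$ and $16m'$. Both ratios equal $1/(2m')$.

For $k=1$, every term except $\frac13(D^{-1}-1)H_1K''_{p-1}$ contributes $O(p^{-2})$ to $U_{p,1}$. Equation (3.1) gives $H_1(0,v)=4D^{-4}+12D^{-3}$. The remaining term therefore contributes $8m'\cdot(4,8,-12)$ to the increments $(6,5,4)$. The corresponding two-step weights are $64m'^2(1,4,4)+O(p)$. The ratios are $(\frac12,\frac14,-\frac38)/m'+O(p^{-2})$.

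In both cases $m'=m_p+O(1)$, which completes the proof. ∎

### 4.2. Following the Airy vector

We work either under $\mathbf P_n$ or on the long path, which is the case $q_p\equiv0$. All constants are uniform in $n$. Define

$$\varepsilon_p=\frac{2-q_{p+1}}{m_p},\qquad\varphi_p=\varphi^{\varepsilon_p},\qquad\Lambda_p=\prod_{i=1}^p\lambda(\varepsilon_{i-1})\Big(1+\frac{\gamma_i}{m_i}\Big).$$

These depend only on the first $p$ steps. By (3.8) and (4.1), $\|\varphi_{p+1}-\varphi_p\|=O(1/p)$. Write

$$X_p=\Psi_p/\Lambda_p=\alpha_p\varphi_p+Y_p,\qquad Y_p\perp\varphi_p.$$

For random vectors and scalars, put $|X|_2=(\mathbf E\|X\|^2)^{1/2}$. Let $R_p=\max_{i\le p}|X_i|_2$.

**Proposition 4.3.** *There is $r_0$ with the following property. Let $r\ge r_0$ and $A\ge1$, and let $(\Psi_p)$ be any adapted sequence that satisfies the recurrence in (3.3) for $p>r$. Suppose that*

$$|Y_{r-1}|_2,\ |Y_r|_2,\ |\alpha_r-\alpha_{r-1}|_2\le Ar^{-1/3}R_r.$$

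*Then, for $r\le p\le p'$ and a constant $C_A$ depending only on $A$,*

$$|Y_p|_2\le C_Ap^{-1/3}R_p,\qquad|\alpha_{p'}-\alpha_p|_2\le C_Ap^{-1/6}R_{p'}.$$

*In particular, $R_{p'}\le2R_p$ once $p\geq r$ also exceeds a constant depending only on $A$.*

*Proof.* Fix $p\ge r$. Put $T=T_{p+1}/\lambda(\varepsilon_p)$ and write $X_{p+1}=TX_p+Z$. Then

$$Z=\Big(\big(1+\tfrac{\gamma_{p+1}}{m_{p+1}}\big)^{-1}-1\Big)TX_p+\sum_k\frac{\Lambda_{p-k}}{\Lambda_{p+1}}U_{p+1,k}X_{p-k}.$$

The ratio $\Lambda_{p-k}/\Lambda_{p+1}$ is at most $e^{C(k+1)^{1/3}}$, and it is $1+O(p^{-2/3})$ for $k\le1$. By (3.4),

$$|Z|_2\le CR_p/p. \tag{4.3}$$

Lemma 4.2 shows that the terms of order $1/p$ in the direction of $\varphi_p$ add up to a multiple of $\alpha_{p-1}-\alpha_p$. Hence we also have

$$|Z|_2\le\frac Cp\big(|\alpha_p-\alpha_{p-1}|_2+|Y_p|_2+|Y_{p-1}|_2\big)+Cp^{-4/3}R_p. \tag{4.4}$$

Condition on the first $p$ steps. The diagonal factor of $T_{p+1}$ has entries $1-s_{p+1}j/m_p+O(j^2/p^2)$, and $\mathbf Es_{p+1}=2-q_{p+1}$. Its conditional mean and its conditional root mean square both satisfy the hypotheses of Lemma 4.1 with $\varepsilon=\varepsilon_p$.

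Let $\bar T$ be the conditional mean of $T$, and put $J=T-\bar T$. For $r_0$ large enough, Lemma 4.1 gives

$$\|(\bar T-1)\varphi_p\|+\|(\bar T^*-1)\varphi_p\|=O(p^{-4/3}),\qquad|TY_p|_2^2\le(1-c_0p^{-2/3})|Y_p|_2^2.$$

The operator $J$ is a diagonal operator with entries $O(j/p)$, multiplied on the right by $L$. So (4.1) gives

$$\|J\varphi_p\|+\|J^*\varphi_p\|=O(p^{-2/3}),\qquad\|J^*J\varphi_p\|=O(p^{-4/3}).$$

*The orthogonal component.* Project $X_{p+1}$ onto $\varphi_{p+1}^\perp$ and use (4.3):

$$|Y_{p+1}|_2\le|TY_p+\alpha_pJ\varphi_p|_2+CR_p/p.$$

Since $J$ has conditional mean zero, the cross term in the square of the first norm on the right is $2\mathbf E[\alpha_p\langle Y_p,J^*J\varphi_p\rangle]$. This is $O(p^{-4/3}R_p^2)$. Apply $(a+b)^2\le(1+h)a^2+(1+1/h)b^2$, with $h$ a small multiple of $p^{-2/3}$. After decreasing $c_0$, we obtain

$$|Y_{p+1}|_2^2\le(1-c_0p^{-2/3})|Y_p|_2^2+Cp^{-4/3}R_p^2.$$

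If $r_0$ is large enough, independently of $A$, induction gives $|Y_p|_2^2\le\max(A^2,2C/c_0)\,p^{-2/3}R_p^2$.

*The Airy component.* We have

$$\alpha_{p+1}-\alpha_p=\langle\varphi_p,JX_p\rangle+\langle\varphi_p,(\bar T-1)X_p\rangle+\langle\varphi_{p+1}-\varphi_p,TX_p\rangle+\langle\varphi_{p+1},Z\rangle.$$

We estimate the four terms in the norm $|\cdot|_2$.

- The first is a martingale difference of norm $O(p^{-2/3}R_p)$.
- The second is $O(p^{-4/3}R_p)$.
- The third is $O_A(p^{-4/3}R_p)$, because $|TX_p-\alpha_p\varphi_p|_2=O_A(p^{-1/3}R_p)$ and $\langle\varphi_{p+1}-\varphi_p,\varphi_p\rangle=O(p^{-2})$.
- By (4.3), the fourth is $O(R_p/p)$. Thus $|\alpha_{p+1}-\alpha_p|_2=O_A(p^{-2/3}R_p)$ for every $p\ge r$. Substituting this bound, or the hypothesis when $p=r$, into (4.4) improves the fourth term to $O_A(p^{-4/3}R_p)$.

Summing and using orthogonality of martingale differences proves the bound on $\alpha_{p'}-\alpha_p$. The two bounds together give $R_{p'}\le R_p+2C_Ap^{-1/6}R_{p'}$, which proves the last assertion. ∎

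### 4.3. The asymptotic formula

We return to the sequence defined by (3.3).

**Lemma 4.4.** *Under $\mathbf P_n$, the variable $\sqrt n\,X_n(0)$ converges in $L^2$ to a positive constant.*

*Proof.* The hypotheses of Proposition 4.3 hold with $r=r_0$ and $A=2r_0^{1/3}$. Hence $R_p$ is bounded uniformly in $p$ and $n$, and

$$|Y_p|_2=O(p^{-1/3}),\qquad|\alpha_{p'}-\alpha_p|_2=O(p^{-1/6})\quad(p'\ge p). \tag{4.5}$$

In particular, on the long path $\alpha_p$ has a limit $\alpha$.

We claim that $\alpha>0$. On the long path, define a second sequence $\tilde\Psi$ as follows. It is zero before time $r-1$. At times $p=r-1,r$, it is $\Lambda_p\varphi_p$ restricted to $\{0,\dots,p\}$. After that it obeys the recurrence in (3.3).

For large $r$, the decay of $\mathrm{Ai}$ shows that Proposition 4.3 applies with $A=1$, and it gives $\tilde\alpha_p\ge1/2$ for all $p\ge r$. By the positivity in Proposition 3.2, there is $\eta>0$ such that $\Psi_p\ge\eta\tilde\Psi_p$ entrywise for $p\le r$, and hence for all $p$. Since $\varphi_p$ is positive, $\alpha\ge\eta/2$.

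For fixed $p$, the probabilities $q_1,\dots,q_{p+1}$ tend to zero as $n\to\infty$. Thus $\alpha_p$ under $\mathbf P_n$ converges in $L^2$ to its value on the long path. Put $\ell=\lfloor n^{1/4}\rfloor$. By (4.5), $\alpha_{n-\ell}\to\alpha$ in $L^2$.

To recover the coordinate at 0, let $\chi_i=L^i\mathbf e$. This vector is nonnegative and supported in $\{0,\dots,i\}$. Counting two-coloured Motzkin paths gives

$$\|\chi_i\|^2=4^{-2i}\,\mathrm{Cat}_{2i+1}=O\big((i+1)^{-3/2}\big).$$

Also $\sum_j(j+1)\chi_i(j)=1$, because the sequence $j+1$ is fixed by $L$.

For $i<\ell$, the diagonal factor of $T_{n-i}$ is $1+O(i/n)$ on the support of $\chi_i$. With (4.3), this gives, in $L^2$,

$$\langle\chi_i,X_{n-i}\rangle=\lambda(\varepsilon_{n-i-1})^{-1}\langle\chi_{i+1},X_{n-i-1}\rangle+O\big((i+1)^{1/4}/n\big).$$

Iterating, we find that

$$X_n(0)=(1+o(1))\langle\chi_\ell,X_{n-\ell}\rangle+O(\ell^{5/4}/n),$$

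where the $o(1)$ is uniform over paths. The contribution of $Y_{n-\ell}$ is $O(\ell^{-3/4}n^{-1/3})$. Both errors are $o(n^{-1/2})$.

Finally, (4.2) gives $\langle\chi_\ell,\varphi_{n-\ell}\rangle\sim2\sqrt{\varepsilon_{n-\ell}}$ uniformly over paths. The variable $n\varepsilon_{n-\ell}$ is bounded, and by (3.8) it converges in probability to $(2-q(1))/\mu(1)>0$. ∎

**Lemma 4.5.** *Let $c$ be as in (1.1). Under $\mathbf P_n$, the variable $n^{-1}e^{cn^{1/3}}\Lambda_n$ converges in $L^2$ to a positive constant.*

*Proof.* Put $\bar\gamma(q)=(1-q)^2+\frac32q(1-q)+\frac18q^2$, so that $\mathbf E\gamma_p=\bar\gamma(q_p)+O(1/p)$. Define two functions of $\tau$:

$$f=4^{-1/3}\omega\Big(\frac{2-q}{\mu}\Big)^{2/3},\qquad g=\frac{2-q+\bar\gamma(q)}{\mu}.$$

By (3.8),

$$\log\lambda(\varepsilon_p)+\log\Big(1+\frac{\gamma_p}{m_p}\Big)=-n^{-2/3}f(p/n)+n^{-1}g(p/n)+d_p, \tag{4.6}$$

where

$$d_p=\frac{\gamma_p-\mathbf E\gamma_p}{\mu_p}+O\big(p^{-4/3}+p^{-5/3}|m_p-\mathbf Em_p|\big).$$

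The sum of (4.6) over $1\le p\le n$ differs from $\log\Lambda_n$ by a constant plus a uniform $o(1)$.

For fixed $p$, the variable $d_p$ converges in probability to a constant. The $\gamma_p$ with even indices are independent, as are those with odd indices, and $\mathbf E|m_p-\mathbf Em_p|\le\sqrt p$. Hence $\sum_{r<p\le n}d_p$ has $L^1$ norm $O(r^{-1/6})$, uniformly in $n$. It follows that $\sum_{p\le n}d_p$ converges in probability to a constant.

This sum also has bounded exponential moments of every fixed order. For the terms in $\gamma_p$, apply Hoeffding's inequality separately to even and odd indices. For the other terms, the variables $p^{-1/2}|m_p-\mathbf Em_p|$ are uniformly subgaussian and their weights $p^{-7/6}$ are summable, so convexity applies. Thus $\exp\sum_pd_p$ converges in $L^2$ to a positive constant.

It remains to evaluate the deterministic sums. By analyticity in $\tau^{1/3}$, the function $f$ is a linear combination of $\tau^{-2/3}$ and $\tau^{-1/3}$ plus a function of bounded variation. Since $\mu\sim3\tau$ and $\bar\gamma(0)=1$, we also have $g=1/\tau+O(\tau^{-2/3})$. Therefore

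$$\sum_{p=1}^nn^{-2/3}f(p/n)=n^{1/3}\int_0^1f\,d\tau+\text{const}+o(1),$$

$$\sum_{p=1}^nn^{-1}g(p/n)=\log n+\text{const}+o(1).$$

The substitution $d\tau=\mu\,d\delta/\delta$ gives

$$\int_0^1f\,d\tau=4^{-1/3}\omega\int_0^1(2-q)^{2/3}\mu^{1/3}\,\frac{d\delta}\delta=\frac{2\omega}{(\ln3)^{1/3}}\int_0^1\frac{(1+\delta)^{2/3}}{1+2\delta}\,d\delta=c.\qquad∎$$

**Theorem 4.6.** *There is a constant $C>0$ such that the number of proof nets with one conclusion and $n$ axiom links satisfies*

$$t_n\sim C\,n!\left(\frac{64}{\ln3}\right)^ne^{-cn^{1/3}}n^{-7/6}.$$

*Proof.* By Lemmas 4.4 and 4.5, the variable

$$n^{-1/2}e^{cn^{1/3}}\Psi_n(0)=\big(n^{-1}e^{cn^{1/3}}\Lambda_n\big)\big(\sqrt n\,X_n(0)\big)$$

converges in $L^1(\mathbf P_n)$ to a positive constant. The density bound of Lemma 3.3 gives the same convergence under $\mathbf P_n^*$. By (3.6) and the estimate for $W_n$,

$$H_n(0,0)\sim C\,n!\,\xi_1^{-n}e^{-cn^{1/3}}n^{-1/6}.$$

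Hence $b_n=H_{n-1}(0,0)$ has the asymptotic form stated in the theorem.

By Proposition 2.6, $t=\frac12(1-\sqrt{1-4b})$, where $b=\sum b_nz^n$. Bender's theorem [2] states that if $b_{n-1}=o(b_n)$ and $\sum_{k=1}^{n-1}|b_kb_{n-k}|=O(b_{n-1})$, then

$$[z^n]F(b)=F'(0)\,b_n+O(b_{n-1})$$

for every $F$ analytic at 0. Both hypotheses hold here, because $b_n/b_{n-1}\asymp n$ and $b_kb_{n-k}\le Cb_n/\binom nk$. Therefore $t_n\sim b_n$. ∎

**Corollary 4.7.** *A uniformly random proof structure with one conclusion and $n$ axiom links is a proof net with probability asymptotic to*

$$C'\,n^{5/6}\,e^{-cn^{1/3}}\,(\ln9)^{-n}$$

*for some constant $C'>0$.*

*Proof.* The number of structures is $\mathrm{Cat}_{2n-1}\,2^{2n-1}\,(2n-1)!!$, which is asymptotic to a constant times $128^n\,n!\,n^{-2}$. ∎

The proof obtains $C$ as a limit, and we have no closed form for it. The asymptotic number of planar nets also remains open, although Theorem 2.5 determines their exact number.

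## Appendix A. All proof nets of size two

The following five nets are planar:

1. (a ⅋ a) ⊗ (b ⅋ b)
2. ((a ⅋ a) ⊗ b) ⅋ b
3. (b ⊗ (a ⅋ a)) ⅋ b
4. b ⅋ ((a ⅋ a) ⊗ b)
5. b ⅋ (b ⊗ (a ⅋ a))

Each entry below gives two more nets, one for each way of bracketing its pars.

| planar | not planar |
|---|---|
| a ⅋ (a ⊗ b) ⅋ b | b ⅋ (a ⊗ b) ⅋ a |
| (a ⊗ b) ⅋ b ⅋ a | (a ⊗ b) ⅋ a ⅋ b |
| b ⅋ a ⅋ (a ⊗ b) | a ⅋ b ⅋ (a ⊗ b) |

This makes 17 nets with one conclusion, of which 11 are planar, in agreement with Theorem 2.5.
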